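\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cQ}{$({\rm\bf Q})$}
\newcommand{\Aexp}{$({\rm\bf A}_{\rm\bf exp})$}
\newcommand{\Aplus}{$({\rm\bf A}^{+}_{\rm\bf exp})$}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the wellposedness of quadratic BSDEs with jumps:\\
Necessary and sufficient criteria, and counter examples}
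\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which backward stochastic differential equations with jumps and a smooth
autonomous generator of quadratic-exponential growth are well posed for all bounded terminal
conditions. Monotonicity in the jump integrand, known as the $({\rm A}_\gamma)$-condition, is
embedded into a family of inequalities with one real parameter. If all of them fail, then some
bounded terminal condition has a continuum of bounded solutions. The equation is $L^p$-stable if
and only if one of them holds together with a nondegeneracy inequality. This criterion implies
existence and uniqueness, also for random generators and compensators. For generators
$\wh f(y,z)+\int g(u(e))\lambda(\dd e)$ and jumps of infinite activity we obtain an elementary
condition that is equivalent to unique solvability. Examples show that an arbitrarily small
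violation of monotonicity can destroy uniqueness, and that there are well posed equations, quadratic in the jump
integrand, for which comparison fails.
\end{abstract}

\section{Introduction}

We ask when the backward stochastic differential equation with jumps (JBSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f_r(Y_{r-},Z_r,U_r)\,\dd r-\int_t^T Z_r\,\dd B_r
-\int_t^T\!\!\int_E U_r(e)\,\wt\mu(\dd r,\dd e)
\end{equation}
has exactly one bounded solution for each bounded $\xi$. Lipschitz equations are always well posed
\cite{TL94,BBP97}. They need a further assumption only for comparison, namely Royer's
$({\rm A}_\gamma)$-condition \cite{R06}, whose core is that the derivative $\gamma$ of $f$ in $u$
satisfies $1+\gamma\ge0$. Generators from utility maximization and risk measurement are not
Lipschitz. They grow quadratically in $z$ and, for jumps of infinite activity, in the $L^2$-norm
of $u$. For them, this monotonicity has also been the main route to uniqueness. Becherer,
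B\"uttner and Kentia \cite{BBK} gave concrete sufficient criteria of this kind and compared the
assumptions in use by examples. To our knowledge it has remained open which assumptions are
imposed by the equation, and which only by the method of proof.

Our first contribution answers this for generators with a Lipschitz derivative and the usual
quadratic-exponential bounds. Let $\lambda$ be the jump intensity, let $\beta,\gamma$ be the
derivatives of $f$ in $z,u$, and put
\[
\Lambda(s)=\tfrac12s^2|z|^2+s(\beta\cdot z-f)
+\int_E\big(|1+\gamma|\,{\rm e}^{su}-(1+\gamma)-su\big)\,\dd\lambda ,\qquad s\in\RR .
\]
Since $\Lambda(0)=2\int(1+\gamma)^-\dd\lambda$, monotonicity means $\Lambda(0)\le0$. Our condition
\Aexp\ asks for $\Lambda(s)\le0$, up to subquadratic terms, for \emph{some} $s$. Condition \Aplus\
adds a nondegeneracy inequality. For autonomous generators, Theorem~\ref{thm:nec} shows that
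\Aexp\ is necessary for uniqueness, and that \Aplus\ is necessary and sufficient for
$L^p$-stability with respect to $\xi$. Under \Aplus\ solutions also exist. The sufficiency results
(Theorems~\ref{thm:stab} and~\ref{thm:ex}) hold for random generators and compensators.

Our second contribution is an exact criterion for uniqueness itself, for the autonomous version
\begin{equation}\label{family}
f(y,z,u)=\wh f(y,z)+\int_E g(u(e))\,\lambda(\dd e),\qquad\lambda(E)=\infty,
\end{equation}
of the family studied in \cite{BBK}. Let $h(v)=v+g(v)$. By Theorem~\ref{thm:concrete}, the
equation is uniquely solvable for all bounded $\xi$ in just two cases. In the first, $h$ is
nondecreasing, and strictly increasing on a half-line ending at $0$. In the second, there is
$s\ne0$ with
\[
|h'(v)|\,{\rm e}^{sv}\le h'(v)+s\,h(v)\quad\text{for all }v\in\RR
\]
and a matching condition on $\wh f$. If a Brownian motion is present and $\wh f$ is Lipschitz,
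only the first case can occur. The assumption $g'>-1$ of \cite[Thm.~4.13]{BBK} is then, apart from
zeros of $1+g'$, forced by uniqueness alone. The second case contains well posed equations
without a comparison principle.

The approach is as follows. The linearized JBSDE is a conditional expectation under a
\emph{signed} measure. The total variation of that measure evolves according to an
integro-differential operator $\cA$ in the variable $y$, and $\Lambda$ is the symbol of $\cA$ on
exponentials. A positive supersolution for $\cA$ yields a scale in which a high power of the
distance between two solutions is a submartingale. A compactly supported subsolution $V$ lets us
steer two solutions $X,X'$ so that $|X'-X|$ stays below a multiple of $V(X)$. They must then have
merged by the time $X$ leaves the support of $V$.

Existence for quadratic JBSDEs has been studied in
\cite{M10,KPZ15,EMN16,FT18,MS19,BBK}, among others. Uniqueness is proved under
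$({\rm A}_\gamma)$-type conditions or convexity in \cite{M10,KPZ15,BBK}. Fujii and Takahashi
\cite{FT18,FT19} obtain it without monotonicity when the Lipschitz constant in $u$ does not grow
with the $L^2$-norm of $u$. This excludes \eqref{family} for $g\not\equiv0$. Wang \cite{W26}
separates uniqueness from non-uniqueness in a two-parameter family of Brownian quadratic systems.
Several of our tools have a history. The change of scale goes back to Barles and Murat \cite{BM95}
and Kobylanski \cite{K00}, and inequality \eqref{str} below is a version of their structure
condition with jumps. High powers of a distance are used in the same spirit by Kendall
\cite{K90}. Solving in small steps follows Tevzadze \cite{T08}. The opposition of super- and
subsolutions is familiar from principal eigenvalues \cite{BNV94}, and counter examples that
compress an infinite clock into $[0,T)$ appear in \cite{DHB11,FdR11}.

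We require more smoothness than \cite{BBK}, and we do not characterize existence alone. If \Aexp\
holds and \Aplus\ fails, uniqueness can hold or fail. We decide between the two only for the
family \eqref{family}.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:stab} introduces the criterion and
proves stability. Section~\ref{sec:ex} contains existence, the converse results and the concrete
criterion, and Section~\ref{sec:exa} gives examples.

\section{Preliminaries}\label{sec:pre}

We use the stochastic basis of \cite{BBK}. The filtration $(\FF_t)_{t\le T}$ satisfies the usual
conditions, and $\FF_0$ is trivial. It carries a $d$-dimensional Brownian motion $B$, where $d=0$
is allowed, and an integer-valued random measure $\mu$ on a standard Borel space $E$. The
compensator of $\mu$ is $\nu(\dd t,\dd e)=\lambda_t(\dd e)\,\dd t$, where
$\lambda_t=\zeta_t\lambda$ with $\lambda$ $\sigma$-finite and $\zeta\ge0$ bounded and predictable.
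For $w=(z,u)$ and for predictable $W=(Z,U)$ we write
\[
\|u\|^2=\int_E u^2\,\dd\lambda_t,\qquad\|w\|^2=|z|^2+\|u\|^2,\qquad
M^W=\int Z\,\dd B+U*\wt\mu ,
\]
where $\wt\mu=\mu-\nu$ and the dependence of the norm on $(\omega,t)$ is suppressed. We assume that
every square integrable martingale starting at $0$ is of the form $M^W$.

An \emph{It\^o process} with \emph{drift} $a$ and \emph{integrand} $W$ is a process with
$\dd X=a\,\dd t+\dd M^W$, where $|a|+\|W\|^2$ is pathwise integrable. If a vector of It\^o
processes takes values in a closed set, then so does $X_-+U$, $\PP\otimes\nu$-a.e., because $\mu$
does not charge the exceptional set. In particular, we can take $|U|\le2b$ if $|X|\le b$. A
\emph{bounded solution} of \eqref{bsde} has $|Y|_\infty<\infty$ and
$\EE\int_0^T\|W\|^2\dd t<\infty$, where $|\cdot|_\infty$ is the essential supremum norm. With
suprema over stopping times, let
\[
\|a\|_*=\sup_\tau\Big|\EE\Big[\int_\tau^T|a_t|\,\dd t\,\Big|\,\FF_\tau\Big]\Big|_\infty,
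\qquad\|W\|_{\rm bmo}^2=\big\|\,\|W\|^2\big\|_* .
\]
For $c>0$ put $j_c(v)=({\rm e}^{cv}-1-cv)/c$ and $q_c(w)=\frac c2|z|^2+\int j_c(u)\,\dd\lambda_t$.
The functions $j_c$ increase with $c$, and
\begin{equation}\label{jc}
j_c(v)\ge\frac{cv^2}{2+cv^-},\qquad j_{2c}(v)-j_c(v)=\frac{({\rm e}^{cv}-1)^2}{2c}.
\end{equation}
For $R\ge1$ let $\cD_R$ be the set of $(y,w)$ with $|y|\le R$, $|u|\le R$ and $\|w\|<\infty$.
Generators are defined on the union of these sets. They and their derivatives are taken to be
jointly measurable and predictable in $(\omega,t)$.

\begin{definition}
A generator satisfies \cQ\ if there are constants $k$ and $C_R>0$, $R\ge1$, such that for all
$(\omega,t)$ the following holds on $\cD_R$.
\begin{itemize}
\item[(Q1)] $f$ is differentiable along segments, with derivative
$(\alpha,\beta,\gamma)\in\RR\times\RR^d\times L^2(\lambda_t)$ in $(y,z,u)$. The derivative is
$C_R$-Lipschitz in $(y,w)$, and $|\alpha|\le C_R$, $|\beta|+\|\gamma\|\le C_R(1+\|w\|)$.
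\item[(Q2)] $-k(1+|y|)-q_{C_R}(-w)\le f_t(y,w)\le k(1+|y|)+q_{C_R}(w)$.
\end{itemize}
We call $f$ \emph{autonomous} if it does not depend on $(\omega,t)$ and $\zeta\equiv1$. We call
$f$ \emph{stable} if for each $b$ there are $p\in[1,\infty)$ and $C$ such that any two solutions
bounded by $b$ satisfy
\[
|Y_t-Y_t'|^p\le C\,\EE\big[\,|Y_T-Y_T'|^p\,\big|\,\FF_t\big],\qquad t\le T .
\]
\end{definition}

Condition (Q2) is the structure condition of \cite{EMN16}, except that the exponent may depend on
$R$. The next estimates are standard. Below, $C$ denotes constants that may change from line to
line.

\begin{lemma}\label{lem:apriori}
Assume \cQ.
\begin{enumerate}
\item If an It\^o process $Y$ is bounded by $b\ge1$ and has drift $-f(Y_-,W)$ on $[0,\tau]$, then
$\|W\one_{[0,\tau]}\|_{\rm bmo}$ is bounded in terms of $b$, $T$, $k$ and $C_{2b}$.
\item Every bounded solution satisfies $1+|Y|_\infty\le(1+|\xi|_\infty){\rm e}^{kT}$.
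\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=C_{2b}$. The drift of ${\rm e}^{2cY}$ is at least
$2c\,{\rm e}^{2cY_-}(q_{2c}(W)-q_c(W)-k(1+b))$. By \eqref{jc}, $q_{2c}(W)-q_c(W)$ dominates a
positive multiple of $\|W\|^2$, and part 1 follows by localization. For part 2, both processes
$\exp(c(\pm Y_t+k\int_0^t(1+|Y_r|)\dd r))$ are bounded submartingales. Hence
$n(t)=1+\sup_{r\ge t}|Y_r|_\infty$ satisfies $n(t)\le1+|\xi|_\infty+k\int_t^Tn(r)\dd r$, and
Gronwall's lemma applies.
\end{proof}

Girsanov's theorem is not available where $1+\gamma<0$. The following inequality takes its place.

\begin{lemma}\label{lem:power}
Let $X$ be a bounded It\^o process with integrand $(Z,U)$ and drift
$-(\beta\cdot Z+\int\gamma U\dd\lambda_t+a)$, where $\beta,\gamma$ are predictable and
$N=|\beta|^2+\|\gamma\|^2$ is finite. For $p\ge3$, the drift of $|X|^p$ is at least
\[
-|X_-|^p\Big(N+2p\int(1+\gamma)^-\dd\lambda_t\Big)-p|X_-|^{p-1}\sgn(X_-)\,a .
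\]
If $\gamma\ge-1$, the drift of $(X^+)^p$ is at least $-(X_-^+)^pN-p(X_-^+)^{p-1}a$.
\end{lemma}

\begin{proof}
Let $x=X_-$. For $x=0$ the drift of $|X|^p$ is nonnegative, so let $x\neq0$. The Brownian terms in
It\^o's formula are at least
\[
\tfrac12p(p-1)|x|^{p-2}|Z|^2-p|x|^{p-1}|\beta||Z|\ge-|x|^p|\beta|^2 .
\]
With $m=1+\gamma$ and $v=1+U/x$, the jump terms are $|x|^p\int(|v|^p-1-pm(v-1))\dd\lambda_t$.
Young's inequality and the concavity bound $|m|^{1/(p-1)}\le1+(|m|-1)/(p-1)$ give
\[
pmv-|v|^p\le(p-1)|m|^{p/(p-1)}\le(p-1)|m|+|m|(|m|-1).
\]
So the integrand is at least $-(|m|-1)^2-2pm^-\ge-\gamma^2-2pm^-$. For $(X^+)^p$ the drift is
nonnegative if $x\le0$. If $x>0$, the same computation applies since $mv\le mv^+$.
\end{proof}

\section{The criterion and stability estimates}\label{sec:stab}

Assume \cQ. With $f$, $\beta$ and $m=1+\gamma$ evaluated at $(\omega,t,y,w)$, define for
$V\in C^2(\RR)$
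\begin{equation}\label{opA}
\cA V(y,w)=\tfrac12|z|^2V''(y)+(\beta\cdot z-f)V'(y)
+\int\big(|m|V(y+u)-mV(y)-uV'(y)\big)\dd\lambda_t .
\end{equation}
The integrand equals
\begin{equation}\label{split}
\big(V(y+u)-V(y)-uV'(y)\big)+\gamma\big(V(y+u)-V(y)\big)+2m^-V(y+u),
\end{equation}
and $m^-\le\gamma^2$. Hence $|\cA V|\le C(1+\|w\|^2)$ on each $\cD_R$. For $V(y)={\rm e}^{sy}$ we
have $\cA V=\Lambda(s)V$, where
\[
\Lambda(s)=\tfrac12s^2|z|^2+s(\beta\cdot z-f)+\int\big(|m|{\rm e}^{su}-m-su\big)\dd\lambda_t
\]
is convex in $s$. The quadratic growth rate of a function $H$ of $(\omega,t,y,w)$ is denoted by
\[
[H]_R=\lim_{n\to\infty}\sup\big\{H/\|w\|^2:\ (\omega,t)\in\Omega\times[0,T],\
(y,w)\in\cD_R,\ \|w\|\ge n\big\},
\]
with $\sup\emptyset=-\infty$.

\begin{definition}
The generator satisfies \Aexp\ if for every $R\ge1$ there is $s\in\RR$ with $[\Lambda(s)]_R\le0$.
It satisfies \Aplus\ if for every $R\ge1$ there are $s,s'\in\RR$ and $A\ge0$ with
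\[
[\Lambda(s)]_R\le0\qquad\text{and}\qquad[A\Lambda(s)-\Lambda(s')]_R<0 .
\]
\end{definition}

The familiar situations correspond to $s=0$.

\begin{example}\label{ex:known}
Condition \Aplus\ holds with $s=0$ and $A=0$ if (i) $\lambda(E)<\infty$, or (ii) $\|\gamma\|$ is
bounded on each $\cD_R$, or (iii) $\gamma\ge-1+\delta_R$ on $\cD_R$ for some $\delta_R>0$.

Indeed, $\Lambda(0)=O(1+\|w\|)$ in all three cases. With $c=C_R$ and $s'\ge2c$, (Q2) gives
\[
\frac{\Lambda(s')}{s'}\ge\frac{s'}8|z|^2-\frac{2|\beta|^2}{s'}-k(1+R)
+\int\Big(j_{s'}(u)-j_c(u)+\gamma\,\frac{{\rm e}^{s'u}-1}{s'}\Big)\dd\lambda_t .
\]
By \eqref{jc} there is $\kappa>0$, independent of $s'$, with $j_{s'}-j_c\ge\kappa j_{s'}$ on
$[-R,R]$. In cases (i) and (ii) the term with $\gamma$ contributes $O(1+\|w\|)$. In case (iii) the
integrand is at least $\frac\kappa2j_{s'}(u)-\gamma^2/(\kappa s')$ for $u\le0$, because
$(1-{\rm e}^{s'u})^2\le2s'j_{s'}(u)$ there. For $u>0$ it equals $mj_{s'}(u)+\gamma u-j_c(u)$,
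which is at least $\frac14\delta_Rs'u^2-j_c(u)-\gamma^2/(\delta_Rs')$. So $[-\Lambda(s')]_R<0$ for
large $s'$ in each case.
\end{example}

\begin{lemma}\label{lem:scale}
Assume \cQ\ and \Aplus, and let $I=[-b,b]$ with $b\ge1$. There are $p\ge3$, $K\ge0$ and a smooth
function $V$, positive on $I$, with the following property. Whenever $y$ and $y+u$ take values in
$I$, the coefficients
\begin{equation}\label{tilde}
\wt\alpha=\alpha+\frac{\cA V-2\int m^-V(y+u)\dd\lambda_t}{V(y)},\qquad
\wt\beta=\beta+\frac{V'(y)}{V(y)}z,\qquad 1+\wt\gamma=m\frac{V(y+u)}{V(y)}
\end{equation}
satisfy $|\wt\alpha|+|\wt\beta|^2+\|\wt\gamma\|^2\le K(1+\|w\|^2)$ and
\begin{equation}\label{str}
\wt\alpha+2\int(1+\wt\gamma)^-\dd\lambda_t+\frac1p\big(|\wt\beta|^2+\|\wt\gamma\|^2\big)\le K .
\end{equation}
\end{lemma}

\begin{proof}
Take $s,s',A$ for $R=2b$. Choose $A'$ with $A'{\rm e}^{(s-s')y}\ge A+2$ on $I$, and put
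$V(y)=A'{\rm e}^{sy}-{\rm e}^{s'y}$. Then $V>0$ on $I$ and
\[
{\rm e}^{-s'y}\cA V=\big(A\Lambda(s)-\Lambda(s')\big)+\big(A'{\rm e}^{(s-s')y}-A\big)\Lambda(s).
\]
The first two terms in \eqref{str} add up to $\alpha+\cA V/V$, which is therefore at most
$C-\kappa\|w\|^2$ for some $\kappa>0$. The growth bound follows from (Q1) and \eqref{split}.
Together these give \eqref{str} for large $p$.
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
A generator satisfying \cQ\ and \Aplus\ is stable.
\end{theorem}

\begin{proof}
Let $Y,Y'$ be solutions with values in $I=[-b,b]$, and take $V,p,K$ from Lemma~\ref{lem:scale}.
Let $\Phi'=1/V$ on $I$, and introduce the coordinates
\[
\wt y=\Phi(y),\qquad\wt z=z/V(y),\qquad\wt u=\Phi(y+u)-\Phi(y).
\]
By It\^o's formula, $\Phi(Y)$ and $\Phi(Y')$ solve the JBSDE with generator
\[
\wt f(\wt y,\wt z,\wt u)=\frac1{V(y)}\Big(f(y,z,u)+\int\big(u-V(y)\wt u\big)\dd\lambda_t\Big)
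+\frac12V'(y)|\wt z|^2 .
\]
It is defined on the convex set where $\wt y$ and $\wt y+\wt u$ take values in $\Phi(I)$. By (Q1)
and dominated convergence it is continuously differentiable along segments. For fixed
$(\wt z,\wt u)$, the derivatives of $y$, $z$, $u$ in $\wt y$ are $V(y)$, $V'(y)z$ and
$V(y+u)-V(y)$. This gives
\[
\partial_{\wt y}\wt f=\alpha+\frac1V\Big(\tfrac12|z|^2V''+(\beta\cdot z-f)V'
+\int\big(m(V(y+u)-V)-uV'\big)\dd\lambda_t\Big)=\wt\alpha .
\]
The derivatives of $\wt f$ in $\wt z$ and $\wt u$ are $\wt\beta$ and $\wt\gamma$.

Hence $D=\Phi(Y)-\Phi(Y')$ solves a homogeneous linear JBSDE whose coefficients are averages of
$(\wt\alpha,\wt\beta,\wt\gamma)$ over a segment. The left side of \eqref{str} is convex in the
coefficients, so the averages satisfy \eqref{str} too. By Lemma~\ref{lem:power},
${\rm e}^{pKt}|D_t|^p$ is a bounded submartingale. As $\Phi$ is bi-Lipschitz, the claim follows.
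\end{proof}

\section{Existence and uniqueness of bounded solutions}\label{sec:ex}

\subsection{Sufficiency of the criterion}

\begin{theorem}[Wellposedness]\label{thm:ex}
Assume \cQ\ and \Aplus. Then \eqref{bsde} has exactly one bounded solution for every
$\xi\in L^\infty(\FF_T)$, and $\|W\|_{\rm bmo}<\infty$.
\end{theorem}

\begin{proof}
Only existence remains to be shown. For $\rho\in[0,1]$ consider the data $(\rho\xi,f^\rho)$ with
$f^\rho=f-(1-\rho)f(0,0)$. For $\rho=0$ the zero process is a solution. All $f^\rho$ satisfy \cQ\
with $2k$ in place of $k$. By Lemma~\ref{lem:apriori}, all their bounded solutions are bounded by
$b=(1+|\xi|_\infty){\rm e}^{2kT}$ and have uniformly bounded $\|W\|_{\rm bmo}$.
Lemma~\ref{lem:scale} holds with $V,p,K$ independent of $\rho$. It suffices to pass from a solution
$(Y,W)$ for $\rho$ to a solution for $\rho+\delta\le1$, for all $\delta$ below a threshold
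independent of $\rho$. All coefficients below are those of $f^\rho$ at $(Y_-,W)$.

\emph{Step 1: the linearized equation.} Let $\eta\in L^\infty(\FF_T)$, and let $a$ be predictable
with $\|a\|_*<\infty$. We construct a bounded solution $(D,W^D)$, depending linearly on
$(\eta,a)$, of the JBSDE with terminal value $\eta$ and generator
\begin{equation}\label{lin}
\alpha D_-+\beta\cdot Z^D+\int\gamma U^D\dd\lambda_t+a,
\end{equation}
such that
\begin{equation}\label{linest}
|D|_\infty+|U^D|_\infty+\|W^D\|_{\rm bmo}\le C\big(|\eta|_\infty+\|a\|_*\big).
\end{equation}
Consider first the same equation with the coefficients \eqref{tilde} and the data
$\wt\eta=\eta/V(Y_T)$, $\wt a=a/V(Y_-)$. For a bounded solution $(\wt D,\wt W)$,
Lemma~\ref{lem:power} and \eqref{str} give
\[
|\wt D|_\infty^p\le{\rm e}^{pKT}\big(|\wt\eta|_\infty^p+p|\wt D|_\infty^{p-1}\|\wt a\|_*\big).
\]
It\^o's formula for $\wt D^2$ and the growth bound in Lemma~\ref{lem:scale} give
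\[
\|\wt W\|_{\rm bmo}^2\le C|\wt D|_\infty^2\big(1+\|W\|_{\rm bmo}^2\big)+C|\wt D|_\infty\|\wt a\|_* .
\]
So $(\wt D,\wt W)$ satisfies \eqref{linest}. In particular it is unique.

For existence, multiply $\wt\alpha,\wt\beta,\wt\gamma,\wt a$ by the indicator of
$\{\|W\|+|a|\le n\}$, which preserves \eqref{str}. A JBSDE whose generator is uniformly Lipschitz
and bounded at the origin has a bounded solution for each bounded terminal value
\cite[Props.~3.2, 3.3]{B06}. We obtain solutions $(\wt D^n,\wt W^n)$ that satisfy \eqref{linest}
uniformly in $n$. Along a subsequence, $\wt D^n$ converges weak$^*$ in
$L^\infty(\PP\otimes\dd t)$ and $\wt W^n$ converges weakly in $L^2$. Since $\wt\alpha$ is integrable and
$\wt\beta,\wt\gamma$ are square integrable, the drifts converge weakly in
$L^1(\PP\otimes\dd t)$. So the limit has a version that is a bounded solution $(\wt D,\wt W)$.

Now put $D=V(Y)\wt D$. Writing $V$, $V'$ for the values at $Y_-$, its integrand is
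\[
Z^D=V\wt Z+V'Z\wt D_-,\qquad U^D=V(Y_-+U)\wt U+\big(V(Y_-+U)-V\big)\wt D_- .
\]
The product rule and \eqref{tilde} show that the drift of $D$ is the negative of \eqref{lin}. The
formulas for $Z^D$ and $U^D$ give \eqref{linest}.

\emph{Step 2: the nonlinear equation.} Let $\|x\|_{\mathcal X}$ be the left side of \eqref{linest}
for $x=(D,W^D)$, and put
\[
r(x)=f(Y_-+D_-,W+W^D)-f(Y_-,W)-\alpha D_--\beta\cdot Z^D-\int\gamma U^D\dd\lambda_t .
\]
Then $r(0)=0$. By (Q1) with $R=2b+1$ and the Cauchy--Schwarz inequality,
\[
\|r(x)-r(x')\|_*\le C(\|x\|_{\mathcal X}+\|x'\|_{\mathcal X})\|x-x'\|_{\mathcal X}
\]
on the unit ball. Map $x$ to the solution from Step 1 with $\eta=\delta\xi$ and
$a=\delta f(0,0)+r(x)$. For all small $\delta$, uniformly in $\rho$, this map is a contraction of a
ball of radius $C\delta$. If $x$ is its fixed point, then $(Y+D,W+W^D)$ is a bounded solution for
$\rho+\delta$.
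\end{proof}

\subsection{Necessity of the criterion}

In this subsection $f$ is autonomous and satisfies \cQ. If $y$ varies in a bounded set and $w$ is
fixed with $|u|\le R$, then $f$, $\beta$ and $\gamma\in L^2(\lambda)$ change by amounts bounded
uniformly in $w$. Moreover
\[
|(1+\gamma)^--(1+\gamma')^-|\le|\gamma-\gamma'|\,(|\gamma|+|\gamma'|).
\]
By \eqref{split}, $\Lambda(s)$ thus changes by $O(1+\|w\|)$. So the brackets in \Aexp\ and \Aplus\
can be computed at any fixed $y\in\RR$. For the same reason, if $H\in C^3(\RR)$, then
$x\mapsto\cA H(x,w)/\|w\|^2$ is locally Lipschitz, uniformly in $\|w\|\ge1$ and $|u|\le R$. We put
\[
\overline\cA_RH(x)=\limsup_{\|w\|\to\infty,\ |u|\le R}\cA H(x,w)/\|w\|^2 .
\]

A \emph{trajectory} is an It\^o process $X$ with integrand $W$ and drift $-f(X_-,W)$. A bounded
trajectory on $[0,\sigma]$ can be continued to $[0,T]$ with $W=0$, by solving $\dot x=-f(x,0)$. By
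(Q2) and Lemma~\ref{lem:apriori}, the result is a bounded solution for its own terminal value. The
next lemma is the core of the converse results.

\begin{lemma}\label{lem:steer}
Let $H\in C^3(\RR)$ be positive on $(-\ell,\ell)$, let $V=H^+$, and let $c$ be a real number with
$c<\inf_{|x|\le\ell}\overline\cA_RH(x)$. There are $\eta>0$ and a trajectory $X$, with $X_0=0$ and
$|U|\le R$, that leaves $(-\ell,\ell)$ at a time $\tau<T$ and has the following property. For
each $\theta_0\in(-\eta,\eta)$ there is an adapted process $\theta$, starting at $\theta_0$, such
that $X+\theta V(X)$ is a trajectory up to the time $\tau\wedge\inf\{t:|\theta_t|\ge\eta\}$.
Before that time $|\theta|$ is locally absolutely continuous, with
\begin{equation}\label{thetabound}
\frac{\dd}{\dd t}|\theta|\le-c\,|\theta|\,\frac{\|W\|^2}{V(X)} ,
\end{equation}
and $\theta$ jumps only by changes of sign.
\end{lemma}

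\begin{proof}
\emph{The trajectory.} Choose $c'$ strictly between $c$ and the infimum. Since $\alpha$ is bounded,
the Lipschitz property above yields $\Delta>0$ with the following property. For each
$x_0\in[-\ell,\ell]$ there are $w$ of arbitrarily large norm, with $|u|\le R$, such that
\begin{equation}\label{slack}
\alpha V(x)+\cA V(x,w)\ge\alpha H(x)+\cA H(x,w)\ge c'\|w\|^2
\quad\text{if }|x|<\ell,\ |x-x_0|\le2\Delta .
\end{equation}
The first inequality holds because $V\ge H$, with equality near $x$.

Fix a finite $\Delta$-net of $[-\ell,\ell]$ and let $t_n=T(1-2^{-n})$. For each $n\ge0$ and each
net point, choose such a $w$ with $\|w\|^2\ge1\vee(t_{n+1}-t_n)^{-1}$. Start at $X_0=0$. At each
$t_n$, and whenever $X$ has moved by $\Delta$ since the last choice, take the $w$ that belongs to
the current $n$ and a nearest net point. Between choices, let $\dd X=-f(X,w)\dd t+\dd M^w$. Stop at
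the exit time $\tau$ from $(-\ell,\ell)$, with $\tau=T$ if there is no exit before $T$.

On $[0,t_n\wedge\tau]$ the drift and $\|W\|$ are bounded, so the times of choice do not accumulate
there. Lemma~\ref{lem:apriori} gives $\EE\int_0^\tau\|W\|^2\dd t<\infty$. The integral is infinite
on $\{\tau=T\}$, so $\tau<T$ a.s. By construction, \eqref{slack} holds at $(X_-,W)$ before $\tau$.
Since $X$ is quasi-left-continuous, $V(X)$ is bounded away from $0$ on compact subintervals of
$[0,\tau)$.

\emph{The perturbation.} Evaluate $V,V',V''$ at $X_-$, and $\alpha,\beta,\gamma,m$ at $(X_-,W)$.
Let $\epsilon=1$ on $\{m\ge0\}$ and $\epsilon=-1$ on $\{m<0\}$. Put
\[
\wh Z=V'Z,\qquad\wh U=\epsilon V(X_-+U)-V,\qquad\wh W=(\wh Z,\wh U),
\]
\[
r(\theta)=f(X_-+\theta V,W+\theta\wh W)-f(X_-,W)
-\theta\Big(\alpha V+\beta\cdot\wh Z+\int\gamma\wh U\dd\lambda\Big).
\]
We have $\lambda(m<0)\le\|\gamma\|^2\le C\|W\|^2$. Hence $\mu$ has only finitely many points in
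$\{m<0\}$ up to $\tau$, and $\|\wh W\|\le C\|W\|$. By (Q1),
$|r(\theta)|\le C_1\theta^2\|W\|^2$ for $|\theta|\le1$. Take $\eta\le1$ with $C_1\eta\le c'-c$.

Let $\theta$ change its sign at the points of $\mu$ in $\{m<0\}$. In between, let it solve the
pathwise ordinary differential equation
\begin{equation}\label{ode}
V\dot\theta=-\theta(\alpha V+\cA V)-r(\theta),
\end{equation}
whose right side is locally Lipschitz in $\theta$. Then \eqref{slack} gives \eqref{thetabound} as
long as $|\theta|\le\eta$.

It\^o's formula applies to $V(X)$ on $[0,\tau]$, because $V(X)-H(X)$ is zero except for a possible
jump at $\tau$. By the product rule, $\theta V(X)$ has integrand $\theta_-\wh W$ and drift
\[
V\dot\theta+\theta\Big(\tfrac12|Z|^2V''-fV'+\int(\wh U-UV')\dd\lambda\Big).
\]
Since $m\wh U=|m|V(X_-+U)-mV$, the bracket equals
$\cA V-\beta\cdot\wh Z-\int\gamma\wh U\dd\lambda$. By \eqref{ode}, the drift is therefore
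$f(X_-,W)-f(X_-+\theta V,W+\theta\wh W)$. So $X+\theta V(X)$ is a trajectory. If $V(X_t)\to0$ as
$t\uparrow\tau$, the equation extends to $\tau$ by dominated convergence, as $\theta$ is bounded.
\end{proof}

\begin{theorem}[Necessity]\label{thm:nec}
Let $f$ be autonomous and satisfy \cQ.
\begin{enumerate}
\item If \Aexp\ fails, then for some $\xi\in L^\infty(\FF_T)$ the JBSDE has a continuum of bounded
solutions.
\item The generator $f$ is stable if and only if \Aplus\ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Let $R$ be such that $\bar\Lambda(s):=[\Lambda(s)]_R>0$ for all $s$. Then $\cD_R$ is
unbounded, so $d\ge1$ or $\lambda(E)=\infty$. The function $\bar\Lambda$ is finite and convex,
hence continuous. Moreover,
\begin{equation}\label{coercive}
\bar\Lambda(s)\ge s^2/3-C|s|\qquad\text{for }|s|\ge1 .
\end{equation}
For $d\ge1$ this is seen from $w=(z,0)$. For $\lambda(E)=\infty$, take $w=(0,s^{-1}\one_{E_n})$
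with $\lambda(E_n)$ finite and tending to infinity. Then use \eqref{split} together with
${\rm e}^x-1-x\ge x^2/3$ and $|{\rm e}^x-1|\le2|x|$ for $|x|\le1$.

So $\varepsilon=\min\bar\Lambda$ is positive, and there is $S>0$ with
$\bar\Lambda(s)\ge\bar\Lambda(0)+\varepsilon$ for $|s|\ge S$. For $L>0$ put
\[
G(x)={\rm e}^{-x^2/(2L)},\qquad\ell=(S+1)L,\qquad H=G-G(\ell).
\]
The logarithmic derivative $s=-x/L$ of $G$ runs slowly through $[-S-1,S+1]$ as $x$ crosses
$[-\ell,\ell]$. Since $G(x+v)=G(x){\rm e}^{sv-v^2/(2L)}$,
\[
\cA H(x,w)\ge G(x)\Big(\Lambda(s)-\frac1{2L}\Big(|z|^2+\int|m|{\rm e}^{su}u^2\dd\lambda\Big)\Big)
-G(\ell)\Lambda(0).
\]
Now $\int|m|u^2\dd\lambda\le\|u\|^2+R\|\gamma\|\|u\|$, and $\|\gamma\|\le C_R\|w\|+O(1)$ for
fixed $x$. Hence
\[
\overline\cA_RH(x)\ge G(x)\big(\bar\Lambda(s)-C/L\big)-G(\ell)\bar\Lambda(0),\qquad|x|\le\ell,
\]
with $C$ independent of $L$ and $x$. If $|s|\ge S$, the right side is at least
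$G(x)(\varepsilon-C/L)$, because $G(\ell)\le G(x)$. If $|s|\le S$, then
$G(\ell)\le{\rm e}^{-L/2}G(x)$, and the right side is at least
$G(x)(\varepsilon-C/L-{\rm e}^{-L/2}\bar\Lambda(0))$.

For large $L$, Lemma~\ref{lem:steer} therefore applies with $c=0$. Then $|\theta|$ does not
increase, and $V(X_\tau)=0$. The bounded trajectories $X+\theta V(X)$, $|\theta_0|<\eta$, start at
different points and agree at $\tau$. Their continuations are bounded solutions with a common
terminal value.

\emph{Part 2.} Sufficiency is Theorem~\ref{thm:stab}. Suppose that \Aplus\ fails at $R$. By part 1
we may assume $[\Lambda(s)]_R\le0$ for some $s$. Then
\begin{equation}\label{degenerate}
[A\Lambda(s)-\Lambda(s')]_R\ge0\qquad\text{for all }A\ge0,\ s'\in\RR .
\end{equation}
Let $\ell=R+1$ and $\delta\in(0,1)$. Take a smooth even function $\chi$, nonincreasing on
$[0,\infty)$, with $\chi=1$ on $[-R,R]$ and $\chi=\delta$ outside $(-\ell,\ell)$. Put
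$V(x)={\rm e}^{sx}\chi(x)$. We claim that $\overline\cA_RV\ge0$.

Let $x\ge0$ and $\varepsilon>0$. The function $\psi(v)=\chi(x+v)-\chi(x)-\varepsilon v$ has
$\psi'\le-\varepsilon$ on $[-R,R]$. For $\vartheta=|\chi''|_\infty/\varepsilon$ we get
$\psi''\ge\vartheta\psi'$ there, so $\psi$ is a convex function of ${\rm e}^{\vartheta v}$. With
$c_1=-\psi'(0)/\vartheta>0$, the tangent inequality reads
\[
\chi(x+v)\ge\chi(x)+c_1-c_1{\rm e}^{\vartheta v}+\varepsilon v,\qquad|v|\le R,
\]
with equality at $v=0$. By \eqref{opA}, replacing a function by one that touches it from below at
$x$ cannot increase the value of $\cA$ at $x$. Thus
\[
{\rm e}^{-sx}\cA V(x,w)\ge(\chi(x)+c_1)\Lambda(s)-c_1\Lambda(s+\vartheta)-C\varepsilon(1+\|w\|^2),
\]
with $C$ independent of $\varepsilon$. By \eqref{degenerate}, letting $\varepsilon\to0$ proves the
claim for $x\ge0$. For $x<0$, change the signs of $\varepsilon v$ and $\vartheta$.

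Apply Lemma~\ref{lem:steer} with $H=V$ and $c=-\delta\min_{[-\ell,\ell]}V$. Let
$\sigma=\tau\wedge\inf\{t:\int_0^t\|W\|^2\dd r\ge1/\delta\}$. For small $\theta_0\ne0$,
\eqref{thetabound} gives $|\theta|\le{\rm e}|\theta_0|<\eta$ on $[0,\sigma]$. Continue $X$ and
$X'=X+\theta V(X)$ from $\sigma$ to $T$. These are solutions with a bound $b$ independent of
$\delta$. They satisfy $X_0'-X_0=\theta_0$ and $|X_T'-X_T|\le C|\theta_0|\chi(X_\sigma)$.
Lemma~\ref{lem:apriori} gives $\PP(\sigma<\tau)\le C\delta$, and $\chi(X_\tau)=\delta$. Hence, for
each $p\ge1$,
\[
\EE|X_T'-X_T|^p\le C\delta\,|X_0'-X_0|^p
\]
with $C$ independent of $\delta$. So $f$ is not stable.
\end{proof}

\subsection{A concrete criterion for infinite activity}

Now let $\zeta\equiv1$, $\lambda(E)=\infty$, and let $f$ be of the form \eqref{family}. We assume
that $\wh f$ has a Lipschitz gradient with $|\partial_y\wh f|\le K_0$. We also assume
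$g\in C^2(\RR)$ with $g(0)=g'(0)=0$, and that $h(v)=v+g(v)$ satisfies
\begin{equation}\label{sign}
v\,h(v)>0\qquad\text{for }v\ne0 .
\end{equation}
Example~\ref{ex:sign} explains the need for \eqref{sign}.

These assumptions imply \cQ, with $1+\gamma=h'(u)$. Indeed, on $[-R,R]$ we have $g(v)\le Cv^2$, and
$g(v)\le(1-\kappa)|v|$ for $v<0$ with some $\kappa>0$. So \eqref{jc} gives $g\le j_c$ there for
large $c$. The lower bound follows by the symmetry $Y\mapsto-Y$, which replaces $h(v)$ by $-h(-v)$.
Up to terms of order $1+|z|$, we have $\Lambda(s)=\Lambda^B(z,s)+\int\Lambda^J(u,s)\dd\lambda$ with
\[
\Lambda^B(z,s)=\tfrac12s^2|z|^2+s\big(z\cdot\nabla_z\wh f(0,z)-\wh f(0,z)\big),\qquad
\Lambda^J(v,s)=|h'(v)|{\rm e}^{sv}-h'(v)-sh(v).
\]
The gap between \Aexp\ and \Aplus\ is closed by the following comparison result.

\begin{lemma}\label{lem:degenerate}
Let $h$ be nondecreasing, and strictly increasing on $[0,\infty)$. Let $Y^n$ and $Y'^{\,n}$ be
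It\^o processes bounded by $b$, with $Y^n_T\le Y'^{\,n}_T$. Suppose that the drift of each differs
from that of a trajectory with the same integrand $W$ by at most $\varepsilon_n\|W\|^2$, where
$\varepsilon_n\to0$. Then $|(Y^n-Y'^{\,n})^+|_\infty\to0$.
\end{lemma}

\begin{proof}
Let $\Sigma_n$ be the smallest closed subset of $[0,T]\times[-b,b]^2$ that a.s.\ contains all
points $(t,Y^n_t,Y'^{\,n}_t)$. Put $P(t,y,y')={\rm e}^{K_0t}(y-y')$. If the claim fails, then along
a subsequence $\Sigma_n\to\Sigma$ in the Hausdorff metric, with $M=\max_\Sigma P>0$.

We drop the index $n$ from the processes and put $N=1+\|W\|^2+\|W'\|^2$. Linearize $f$ between
$(Y_-,W)$ and $(Y_-',W')$. This gives coefficients $\alpha$, $\beta$ and $\gamma=m(U,U')-1$, where
\[
m(v,v')=\int_0^1h'\big(v'+r(v-v')\big)\dd r\ge0 .
\]
Here $|\alpha|\le K_0$ and $|\beta|^2+\|\gamma\|^2\le CN$. For an It\^o process $X$, let
$\mathfrak dX$ be its drift plus $\beta\cdot Z^X+\int\gamma U^X\dd\lambda$. Functions of
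$(t,y,y')$ will be evaluated along $(t,Y,Y')$. Then $\mathfrak dP\ge-C\varepsilon_nN$ where
$P\ge0$.

\emph{Step 1: an extremal set.} Choose $C_1$ such that $|\wh f(Y,Z)|+|\beta\cdot Z|$ and
$|\wh f(Y',Z')|+|\beta\cdot Z'|$ are at most $C_1(1+|Z|^2+|Z'|^2)$. With $c=K_0M+C_1+1$, put
\[
S_1=y+ct,\qquad S_2=y'+M{\rm e}^{-K_0t}+ct .
\]
These functions agree on $\{P=M\}$. Let $\Sigma^*$ be the set of maximizers of $S_1$ on
$\Sigma\cap\{P=M\}$. There are $m_0>0$ and an open neighborhood $\cN\subset\{P>0\}$ of $\Sigma^*$
such that, for large $n$,
\begin{equation}\label{mlower}
m(v,v')\ge m_0\quad\text{if }(t,y,y')\in\cN,\ (t,y+v,y'+v')\in\Sigma_n,\ v\vee v'\ge0 .
\end{equation}
Otherwise we find in the limit $(t,y,y')\in\Sigma^*$ and $(t,y+v,y'+v')\in\Sigma$ with
$v\vee v'\ge0$ and $m(v,v')=0$. As $h'(0)=1$ and $h$ is strictly increasing on $[0,\infty)$, this
forces $v=v'>0$. That contradicts the maximality of $S_1$.

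\emph{Step 2: a strict subsolution near $\Sigma^*$.} For $s>0$ let
$\Gamma(x)=m(v,v')({\rm e}^{sx}-1)/s-h(x)$. It\^o's formula gives, with $(v,v')=(U,U')$,
\[
\mathfrak d\,{\rm e}^{sS_1}\ge s\,{\rm e}^{sS_1}\Big(1+\tfrac s2|Z|^2-C_1(|Z|^2+|Z'|^2)
+\int\Gamma(U)\dd\lambda-\varepsilon_nN\Big).
\]
The same holds for $S_2$ with $W$ and $W'$ exchanged. We show that, for large $s$, all pairs
$(v,v')$ that occur on $\cN$ and all weights $\omega,\omega'\in[1,2]$ satisfy
\begin{equation}\label{gammasum}
\omega\Gamma(v)+\omega'\Gamma(v')\ge\kappa(v^2+v'^2)\qquad\text{for some }\kappa>0 .
\end{equation}
Let $x\in\{v,v'\}$. If $|v|\vee|v'|\le v_0$ with $v_0$ small, then $m\ge\frac12$. For $s\ge2/v_0$,
\eqref{jc} gives
\[
\Gamma(x)=mj_s(x)+(m-1)x-g(x)\ge x^2/(4v_0)-C(v^2+v'^2).
\]
Fixing $v_0$ small enough, we get \eqref{gammasum} in this case.

If $|v|\vee|v'|>v_0$, it suffices to note that $\Gamma(x)\ge c_2|x|-C/s$ with $c_2>0$ independent
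of $s$. For $x\le0$ this follows from $\Gamma(x)\ge|h(x)|-m/s$. For $x>0$ it follows from
$\Gamma(x)\ge\frac12m_0sx^2-Cx$, by \eqref{mlower}.

Fix such an $s>8C_1$, and shrink $\cN$ so that ${\rm e}^{s|S_1-S_2|}\le2$ on it. Then, with a new
$\kappa>0$ and for large $n$, we have $\mathfrak d({\rm e}^{sS_1}+{\rm e}^{sS_2})\ge\kappa N$
whenever $(t,Y_{t-},Y_{t-}')\in\cN$.

\emph{Step 3: conclusion.} Let $F=P+\varepsilon({\rm e}^{sS_1}+{\rm e}^{sS_2})$. As
$\varepsilon\downarrow0$, the maximizers of $F$ on $\Sigma$ accumulate only in $\Sigma^*$. So we
can fix $\varepsilon>0$ and $c_0<\max_\Sigma F$ with $\Sigma\cap\{F\ge c_0\}\subset\cN$. For large
$n$ we then have $\Sigma_n\cap\{F\ge c_0\}\subset\cN$ and $\max_{\Sigma_n}F>c_0$, and
$\mathfrak dF\ge\frac12\varepsilon\kappa N$ where $F_->c_0$.

By Lemma~\ref{lem:power} with $a=-\mathfrak dF$, the process $((F-c_0)^+)^p$ is a bounded
submartingale for large $p$. It vanishes at $T$, because $P\le0$ there. So it vanishes
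identically, which contradicts $\max_{\Sigma_n}F>c_0$.
\end{proof}

\begin{theorem}[Exact criterion, infinite activity]\label{thm:concrete}
Under the assumptions of this subsection, the following are equivalent.
\begin{itemize}
\item[(a)] For every $\xi\in L^\infty(\FF_T)$ there is at most one bounded solution.
\item[(b)] For every $\xi\in L^\infty(\FF_T)$ there is exactly one bounded solution.
\item[(c)] At least one of the following conditions holds:
\begin{itemize}
\item[\rm(M)] $h$ is nondecreasing, and strictly increasing on $[0,\infty)$ or on $(-\infty,0]$;
\item[\rm(E)] there is $s\ne0$ with $|h'(v)|{\rm e}^{sv}\le h'(v)+sh(v)$ for all $v\in\RR$ and, if
$d\ge1$, with $\limsup_{|z|\to\infty}\Lambda^B(z,s)/|z|^2\le0$.
\end{itemize}
\end{itemize}
If they hold, then $f$ is stable if and only if $h'$ does not have both a positive and a negative
zero. The comparison principle, that $\xi\le\xi'$ implies $Y\le Y'$ for bounded solutions, holds if
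and only if {\rm(M)} does.
\end{theorem}

\begin{proof}
Testing with $w=(z,0)$, and with $w=(0,v\one_{E_n})$ for $\lambda(E_n)\to\infty$, shows that
$[\Lambda(s)]_R\le0$ holds if and only if
\begin{equation}\label{IR}
\Lambda^J(v,s)\le0\ \text{ for }|v|\le R\qquad\text{and}\qquad
\limsup_{|z|\to\infty}\Lambda^B(z,s)/|z|^2\le0 .
\end{equation}
The second condition is void for $d=0$.

\emph{Step 1: (a) implies (c).} By Theorem~\ref{thm:nec}, the sets of $s$ satisfying \eqref{IR} are
nonempty. They decrease with $R$ and are compact by \eqref{coercive}, so they have a common point
$s$. If $s\ne0$, this is (E). If $s=0$, then $h$ is nondecreasing.

Suppose that (M) fails in the latter case. Then $h=h_1>0$ on an interval $[v_1,v_1+\delta]$ and
$h=h_2<0$ on an interval $[v_2,v_2+\delta]$. Let $t_n=T(1-2^{-n})$. Choose $E_n$ of finite measure
so large that $[t_n,t_{n+1})$ contains disjoint intervals $J_{n,1}$, $J_{n,2}$ of lengths
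$(|h_i|\lambda(E_n))^{-1}$. Let $x,x'$ solve
\[
\dot x=-\wh f(x,0)-\sum_{n,i}h_i\lambda(E_n)\one_{J_{n,i}}\quad\text{on }[0,T),\qquad
x_0-x_0'=\delta{\rm e}^{-K_0T}.
\]
The sum has a bounded primitive, so $x$ and $x'$ are bounded, and $0<x-x'\le\delta$. The set
$\bigcup J_{n,i}\times E_n$ has infinite intensity, so $\mu$ has a first point in it at a time
$\sigma<T$. Up to $\sigma$, use $Z=Z'=0$ and
\[
U=v_i\one_{E_n},\qquad U'=(v_i+x-x')\one_{E_n}\qquad\text{on }J_{n,i},
\]
and $U=U'=0$ elsewhere. The trajectories starting at $x_0$ and $x_0'$ follow $x$ and $x'$ before
$\sigma$, and jump to the same point at $\sigma$. This contradicts (a).

\emph{Step 2: the stable case.} Assume (c), and let $s$ satisfy \eqref{IR} for all $R$, with $s=0$
under (M). Suppose that $h'$ has no zero in one of the half-lines, by symmetry in $(0,\infty)$.
Under (E) one of the half-lines is always free of zeros, because $h'(v)=0$ implies $sh(v)\ge0$.

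The function $l(v,s')=\Lambda^J(v,s')/v^2$ extends continuously to $v=0$, with value
$\frac12s'(s'+h''(0))$. It is convex in $s'$ and tends to infinity as $s'\to\infty$. For $v>0$ this
uses $h'(v)\ne0$, and for $v<0$ it uses $h(v)<0$. Let $\mathcal K=\{|v|\le R:l(v,s)=0\}$. By
convexity, the relatively open sets $\{v\in\mathcal K:l(v,s')>0\}$ increase with $s'>s$. So they
equal the compact set $\mathcal K$ for large $s'$.

Fix such an $s'$, so large that also $\Lambda^B(z,s')\ge|z|^2-C$. By compactness,
$Al(\cdot,s)-l(\cdot,s')$ has a negative maximum on $[-R,R]$ for large $A$. This gives \Aplus.
Theorems~\ref{thm:stab} and~\ref{thm:ex} yield stability and (b).

If instead $h'$ has zeros $v_2<0<v_1$, then $\Lambda^J(v_i,s')=-s'h(v_i)$ for all $s'$. For
$R\ge v_1\vee|v_2|$, only $s=0$ can satisfy \eqref{IR}. The numbers
$A\Lambda^J(v_i,0)-\Lambda^J(v_i,s')=s'h(v_i)$ cannot both be negative. So \Aplus\ fails, and $f$
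is not stable by Theorem~\ref{thm:nec}.

\emph{Step 3: {\rm(M)} implies (b) and comparison.} By symmetry, Lemma~\ref{lem:degenerate}
applies. With $\varepsilon_n=0$ it gives comparison and uniqueness. Replacing $g$ by
$(1-\varepsilon)g$ makes $h'\ge\varepsilon$, so Step 2 provides solutions
$(Y^\varepsilon,W^\varepsilon)$ with terminal value $\xi$. Condition \cQ\ holds uniformly in
$\varepsilon\in(0,1)$, and so do the bounds of Lemma~\ref{lem:apriori}. By
Lemma~\ref{lem:degenerate}, $Y^\varepsilon$ is Cauchy for $|\cdot|_\infty$ as $\varepsilon\to0$.
The drifts are bounded in $L^1(\PP\otimes\dd t)$, so It\^o's formula gives
\[
\EE\int_0^T\|W^\varepsilon-W^{\varepsilon'}\|^2\dd t\le C|Y^\varepsilon-Y^{\varepsilon'}|_\infty .
\]
By (Q1) the drifts then converge in $L^1(\PP\otimes\dd t)$, and the limit solves \eqref{bsde}.
This completes the equivalence of (a), (b) and (c).

\emph{Step 4: comparison implies {\rm(M)}.} Suppose that $v<v'$ and $h(v)>h(v')$, and let
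$0<\lambda(E_0)<\infty$. Consider trajectories $X,X'$ with integrands $(0,v\one_{E_0})$ and
$(0,v'\one_{E_0})$ up to the first point of $\mu$ with mark in $E_0$, and zero afterwards. Before
that point, $D=X'-X$ satisfies
\[
\dot D\ge\lambda(E_0)(h(v)-h(v'))-K_0|D| .
\]
At that point it jumps by $v'-v$, and afterwards it keeps its sign. So $D_T>0$ a.s.\ if $D_0<0$ is
close to $0$, and comparison fails. Comparison therefore implies that $h$ is nondecreasing. It also
implies (a), and Step 1 then gives (M).
\end{proof}

\section{Examples and counter examples}\label{sec:exa}

All generators in this section are of the form \eqref{family}, with $\lambda(E)=\infty$ and with
$\wh f$ as in Theorem~\ref{thm:concrete}. For finite $\lambda$, those that satisfy \eqref{sign} are
well posed by Example~\ref{ex:known}. The failures of uniqueness below are thus effects of infinite
activity.

\begin{example}[Lipschitz dependence on $z$]
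Let $d\ge1$ and let $\wh f$ be Lipschitz, as in \cite{BBK}. Then
$\Lambda^B(z,s)/|z|^2\to s^2/2$, so (E) is impossible. Uniqueness, unique solvability, comparison
and (M) are all equivalent. If $g'(v)<-1$ at a single point, by however little, then some bounded
terminal condition has a continuum of solutions.
\end{example}

\begin{example}[Wellposedness without comparison]
For $s\ne0$, the inequality for $h$ in (E) says that $h(v)/(1-{\rm e}^{-sv})$ is nonincreasing and
that $h(v)/(1+{\rm e}^{-sv})$ is nondecreasing. Consider
\[
h(v)=(1-{\rm e}^{-v})\big(1-\tfrac12\tanh(v/2)\big).
\]
For $s=1$ and $x=\tanh(v/2)$, the two quotients are $1-x/2$ and $x-x^2/2$, so the inequality
holds. But $h>\frac12$ on $(\log3,\infty)$ and $h(v)\to\frac12$ as $v\to\infty$, so $h$ is not
monotone.

For $d=0$, or for $\wh f=-\frac a2|z|^2$ with $a\ge1$, the equation is therefore uniquely solvable
and stable, while comparison fails. For $\wh f=0$ and $d=1$, uniqueness fails. Adding an
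independent Brownian motion to the filtration can thus destroy wellposedness, although the
generator does not involve $z$.
\end{example}

\begin{example}[Entropic and Esscher valuation]
For $a>0$ and constant $w$, the entropic value $a^{-1}\log\EE[\exp(aM^w_t)]$ equals $t\,q_a(w)$.
The generator $q_a$ has $h'(v)={\rm e}^{av}$, so it is well posed and stable. The Esscher value of
the same payoff is
\[
\frac{\EE[M^w_t\exp(aM^w_t)]}{\EE[\exp(aM^w_t)]}
=t\Big(a|z|^2+\int u({\rm e}^{au}-1)\dd\lambda\Big).
\]
The generator in brackets is smooth and nonnegative, and satisfies \cQ. Here $h(v)=v{\rm e}^{av}$.
For every $s$, the function $h(v)/(1+{\rm e}^{-sv})$ is negative on $(-\infty,0)$ and tends to $0$
at $-\infty$. So both (M) and (E) fail. For every $a>0$, the JBSDE of the local Esscher principle
assigns more than one value to some bounded claim.
\end{example}

\begin{example}[The boundary case $\gamma=-1$]
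For $h(v)=\frac12(v+\sin v)$, existence, uniqueness and comparison hold, but the generator is not
stable, since $h'(\pm\pi)=0$. If $h$ is smooth and nondecreasing, equal to $v$ near $0$ and
constant near $\pm\infty$, then uniqueness fails. Both generators satisfy $\gamma\ge-1$. In
particular, the martingale assumption on the stochastic exponential in the comparison result
\cite[Prop.~3.1]{BBK} cannot be omitted, even for smooth generators and BMO-integrands.
\end{example}

\begin{example}[The sign condition]\label{ex:sign}
Let $\wh f$ depend only on $z$, with $\wh f(0)=0$. If \eqref{sign} fails, then $h(v)=0$ for some
$v\ne0$. This happens for the variance principle $g(v)=av^2$, $a\neq0$. Let $t_n=T(1-2^{-n})$, and
choose sets with $(t_{n+1}-t_n)^{-1}\le\lambda(E_n)<\infty$. The first point of $\mu$ in
$\bigcup[t_n,t_{n+1})\times E_n$ occurs at a time $\sigma<T$. Both $Y=v$ and
$Y=v\one_{[\sigma,T]}$ are bounded solutions for $\xi=v$. So \eqref{sign} is itself necessary for
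uniqueness in this case.
\end{example}

\end{document}
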